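\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\power}{\mathcal{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\ext}{\mathrm{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Boolean hypergraphs of arbitrary arity in ZF+DC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which of Zapletal's hypergraphs $\Gamma_n$ and $\Theta_n$ on $\power(\gw)$, for $n\geq3$, can have countable chromatic number in ZF+DC while the others do not. In particular, we prove his conjecture that consecutive arities can be separated in both families.
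\end{abstract}

\section{Introduction}

This paper compares chromatic numbers of Borel hypergraphs in ZF+DC by the methods of geometric set theory \cite{lz}. It deals with two families of hypergraphs on $\power(\gw)$ from \cite{z}. For $n\geq2$, the hyperedges of $\Gamma_n$ are the $n$-element families which partition $\gw$ modulo finite. The hyperedges of $\Theta_n$ are the $n$-element families with finite intersection and cofinite union. A nonprincipal ultrafilter colors all of these hypergraphs, so the countability of each chromatic number is a fragment of the existence of such an ultrafilter.

Zapletal \cite{z} separated $\Gamma_3$ from $\Gamma_4$, $\Gamma_4$ from $\Gamma_5$, and $\Gamma_4$ from $\Theta_4$. In each case he built a model of ZF+DC in which the first hypergraph is countably chromatic and the second is not. He conjectured that the same can be done for $\Gamma_n,\Gamma_{n+1}$ and for $\Theta_n,\Theta_{n+1}$, for all $n\geq2$. His posets are limited to arities three and four, and they cannot color $\Theta_4$. The later results on higher arity and dimension in \cite{zr,zk} concern algebraic hypergraphs on Euclidean spaces. Since $\Gamma_n\subset\Theta_n$, our first theorem proves both parts of the conjecture.

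\begin{theorem}
\label{first}
Let $n\geq2$. Relative to an inaccessible cardinal, ZF+DC is consistent with the statement that $\Theta_n$ is countably chromatic and no $\Gamma_m$ with $m>n$ is.
\end{theorem}

\noindent This is a special case of a classification. It turns out that the hypergraphs $\Gamma_n$ are related by the multiplication of their arities, and not by their order.

\begin{theorem}
\label{main}
ZF proves that the sets
\begin{align*}
N&=\{m\geq3\colon\Gamma_m\text{ is not countably chromatic}\},\\
N'&=\{m\geq3\colon\Theta_m\text{ is not countably chromatic}\}
\end{align*}
have the following properties: $N$ is closed under multiplication, $N'$ is closed upwards, and $N\subset N'$. Conversely, given an inaccessible cardinal, every pair of subsets of $\{3,4,\dots\}$ with these properties is realized in a generic extension of the Solovay model satisfying ZF+DC.
\end{theorem}

\begin{corollary}
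Assume that an inaccessible cardinal is consistent, and let $k,m\geq3$. Over ZF+DC:
\begin{enumerate}
\item a countable coloring of $\Gamma_k$ yields one of $\Gamma_m$ if and only if $k$ is a power of $m$;
\item a countable coloring of $\Theta_k$ yields one of $\Theta_m$ if and only if $k\geq m$, and the same holds with $\Gamma_m$ in place of $\Theta_m$;
\item countable colorings of all the hypergraphs $\Gamma_k$ do not yield one of $\Theta_3$.
\end{enumerate}
\end{corollary}

\noindent The graph $\Gamma_2=\Theta_2$ is countably chromatic in all our models. We do not settle the remaining case.

\begin{question}
Can every multiplicatively closed subset of $\{2,3,\dots\}$ containing $2$ be the set of all $m$ for which $\Gamma_m$ is uncountably chromatic, in a model of ZF+DC?
\end{question}

Section~\ref{generic} studies the models generated by the vertices of a Cohen-generic hyperedge. Section~\ref{preservation} introduces a corresponding notion of balance and proves its preservation theorem. Section~\ref{posets} derives the theorems above from the properties of two posets, and then constructs the posets.

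Balanced forcing is due to Larson and Zapletal \cite{lz}. As in \cite{zi}, our posets need not be Suslin. The use of generic hyperedges, and of an ideal on the set of colors to keep fresh colors available, comes from \cite{z}. Proposition~\ref{ramsey} adapts Ma\v sulovi\'c's derivation of the Ramsey property of posets from the Graham--Rothschild theorem \cite{m}. The open sets in the records of Section~\ref{coloring} play the same role as in the Hewitt--Marczewski--Pondiczery theorem.

A coloring of a hypergraph is a function which is constant on no hyperedge. Throughout, $\kappa$ is inaccessible in the ground model $V$, and we work in the symmetric Solovay model $W$ derived from it. A \emph{small model} is an extension of $V$ inside $W$ by a poset of size less than $\kappa$. \emph{Definable over $M$} means definable in $W$ from elements of $M$ and a predicate for $V$. \emph{Almost all} always refers to Baire category. We use the following standard facts \cite{s,j,lz}.
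\begin{itemize}
\item $W$ satisfies ZF+DC, and all subsets of Polish spaces have the Baire property. A relation between Polish spaces with nonempty sections can be uniformized on a comeager set. Forcing with a $\sigma$-closed poset adds no reals and preserves DC.
\item Every set is definable from a real and elements of $V$, and every real belongs to a small model of CH.
\item If $M$ is small, then $W$ is a Solovay model over $M$. Posets in $M$ of size less than $\kappa$ have only countably many subsets in $M$. Every real belongs to a $\mathrm{Coll}(\gw,\lambda)$-extension of $M$ for some $\lambda<\kappa$.
\item A subset of a small model $M$ which is definable over $M$ belongs to $M$. A countable set of reals definable over $M$ is a subset of $M$.
\end{itemize}
Sets are identified with their characteristic functions. We write $\A$ for the algebra $\power(\gw)$ modulo finite, and $\A^M$ for its subalgebra of classes represented in $M$. A continuous map is \emph{semi-open} if images of nonempty open sets have nonempty interior.

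\section{Generic hyperedges}
\label{generic}

Fix $m\geq3$. Let $R^\Gamma_m\subset2^m$ consist of the tuples with exactly one entry equal to $1$, and let $R^\Theta_m$ consist of the nonconstant tuples. Let $R$ be one of these two relations. We view $R^\gw$ as the closed set of those $m$-tuples of subsets of $\gw$ all of whose columns are in $R$.

\begin{definition}
Let $M$ be a small model and $t\in2^{<\gw}$. An \emph{$R$-generic tuple over $M$ with stem $t$} is a tuple $\bar x=\langle x_j\colon j<m\rangle$ obtained from a point of $R^\gw$ Cohen-generic over $M$ by overwriting the beginning of each coordinate with $t$. An \emph{$R$-system} consists of such a tuple and models $M_j=M[x_j][H_j]$, where the $H_j$ are filters on posets in $M$ of size less than $\kappa$, mutually generic over $M[\bar x]$.
\end{definition}

\noindent The projections of $R^\gw$ are open, so each $x_j$ is Cohen-generic over $M$. We first describe the linear relations among the models of an $R$-system.

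\begin{proposition}
\label{linear}
In an $R$-system, let $y_j\in\Q^\gw\cap M_j$ and suppose that $\sum_jy_j\in M$.
\begin{enumerate}
\item There is a row-finite rational matrix $L\in M$ such that $y_j-Lx_j\in M$ for all $j$.
\item If some $y_j$ belongs to $M$, or if $R=R^\Theta_m$, then all $y_j$ belong to $M$.
\end{enumerate}
In particular, for $i\neq j$ every real in $M_i\cap M_j$ belongs to $M$.
\end{proposition}

\begin{proof}
We may assume that the sum is zero and that $\bar x\in R^\gw$. Choose names for the $y_j$ in $M[x_j]$, and conditions $q_j\in H_j$ which together force the equation over $M[\bar x]$. Each $q_j$ decides all entries of $y_j$: otherwise, decide the offending entry in the other coordinates and then extend $q_j$ in two ways. Thus $y_j\in M[x_j]$.

Now choose Cohen names for the $y_j$ and an initial segment $\bar t$ of $\bar x$, of length $l_0$, which forces the equation. Fix $k\in\gw$. The $k$-th entry of the $j$-th name is a locally constant function $\phi_j$ on a dense open subset of $[t_j]$. For $l\geq l_0$ put
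\[\partial_l\phi_j(x)=\phi_j(x\cup\{l\})-\phi_j(x\setminus\{l\}).\]
Let $i\neq j$. Modify a generic tuple so that $l$ lies only in the $i$-th set, and then so that it lies only in the $j$-th set. Comparing the two equations, we see that $\bar t$ forces $\partial_l\phi_i(x_i)=\partial_l\phi_j(x_j)$.

Let $s,s'\supset t_i$ be strings of the same length deciding $\partial_l\phi_i$. Extend $t_j$ by zeros to this length, and then further to decide $\partial_l\phi_j$. As $m\geq3$, the resulting string appears together with $s$ in one extension of $\bar t$, and together with $s'$ in another. So $\partial_l\phi_i$ is a constant $L_{kl}$, independent of $i$. By local constancy, $L_{kl}=0$ for large $l$. The function $\phi_j(x)-\sum_{l\geq l_0}L_{kl}x(l)$ is invariant under finite changes above $l_0$, so it is constant. This proves (1).

If $y_j\in M$, use a check name for it to get $L=0$. If $R=R^\Theta_m$, then two elements of $R$ differ in exactly one entry, and using them as the $l$-th column again gives $L=0$. For the last sentence, apply (2) to $y,-y,0,\dots,0$.
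\end{proof}

\begin{proposition}
\label{hull}
In an $R$-system, let $a_j\in M_j$ be subsets of $\gw$ with finite intersection. There are sets $a'_j\supset a_j$ in $M[x_j]$ with finite intersection.
\end{proposition}

\begin{proof}
Choose names in $M[x_j]$ and conditions $q_j\in H_j$ which together force $\bigcap_ja_j\subset k$ for some $k$. Let $a'_j$ be the set of numbers which some extension of $q_j$ forces into $a_j$.
\end{proof}

\noindent The last result of this section extends an ultrafilter to the models $M[x_j]$ in a coordinated way. Call ultrafilters $u_j$ on $\A^{M[x_j]}$ \emph{compatible} if $\bigwedge_ja_j\neq0$ whenever $a_j\in u_j$. These algebras are countable in $W$, so their Stone spaces are compact and metrizable.

\begin{proposition}
\label{coupling}
Let $M\subset M'$ be small models and let $U\in M'$ be an ultrafilter on $\A^M$. From a parameter in $M'$ one can define, for every $x$ Cohen-generic over $M$ and every $\delta\in2$, a nonempty closed set $\mathcal U_\delta(x)$ of ultrafilters on $\A^{M[x]}$ extending $U$, with the following property. For every $R$-generic tuple $\bar x$ over $M'$ and every $\epsilon\in R^\Gamma_m$ there is a closed set $Z\subset\prod_j\mathcal U_{\epsilon_j}(x_j)$ such that
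\begin{enumerate}
\item all tuples in $Z$ are compatible;
\item $Z$ projects onto the product of any $m-1$ factors;
\item the projection of $Z$ to each single factor is semi-open.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in $M'$. Take the regular open algebras of $2^\gw$ and $R^\gw$ as computed in $M$, and let $\mathbb D$ and $\mathbb D_R$ be their ultrapowers by $U$, formed with sequences in $M$. Let $X$ be the Stone space of $\mathbb D$. Constant sequences of clopen sets induce a continuous map $\pi\colon X\to2^\gw$. The group $D$ of finite subsets of $\gw$, with symmetric difference written as $+$, acts on both spaces, and $\pi$ is equivariant.

The projections of $R^\gw$ induce $m$ embeddings of $\mathbb D$ into $\mathbb D_R$. Let $K\subset X^m$ be the closed set of tuples obtained by pulling back an ultrafilter on $\mathbb D_R$. Then $\pi K\subset R^\gw$. If $\bar\xi\in K$, $\bar d\in D^m$ and $\bar d+\pi\bar\xi\in R^\gw$, then $\bar d+\bar\xi\in K$, because translation by $\bar d$ is a homeomorphism between clopen neighborhoods of the two points of $R^\gw$. Thus the minimal action of $G=\bigoplus_\gw\mathrm{Sym}(R)$ on $R^\gw$ lifts to $K$.

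Consider the classes $[A_k]_k\in\mathbb D$ for which no finite set lies in the closure of $A_k$ for $U$-many $k$. They form a proper $D$-invariant ideal. Let $X_0\subset X$ be a minimal $D$-flow consisting of ultrafilters disjoint from this ideal. As $\pi X_0=2^\gw$, there is $\eta\in X_0$ with $\pi\eta=\emptyset$.

Let $[A_k]_k\in\eta$. For each $l$ there is a finite set disjoint from $l$ which lies in the closure of $A_k$ for $U$-many $k$. So there are pairwise disjoint finite sets $s_1,\dots,s_{m-1}$ which all lie in the closure of $A_k$ for $U$-many $k$. For such a $k$, replace these sets one at a time by finite sets in $A_k$, each time making changes only above all the current sets. The results are pairwise disjoint, so they are the last $m-1$ coordinates of a point of $R^\gw$. Hence the images of $\eta$ under the last $m-1$ embeddings generate a proper filter, and $K\cap(X\times X_0^{m-1})$ is nonempty.

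Let $Y$ be a minimal $G$-flow in this set, and let $X_1$ be its projection to coordinate $0$. Then $X_1$ is a minimal $D$-flow and $\pi Y=R^\gw$. Since $R$ is symmetric, it is enough to treat $\epsilon=(1,0,\dots,0)$. We need two properties of $Y$.

\smallskip
(a) \emph{Let $j^*<m$, let $[\bar t]\subset R^\gw$ be basic open, and for $j\neq j^*$ let $C_j\subset X_{\epsilon_j}$ be relatively clopen with $[t_j]\subset\pi C_j$. Then $[\bar t]\subset\pi\{\bar\xi\in Y\colon\forall j\neq j^*\ \xi_j\in C_j\}$.}

The right side is closed and the hypothesis passes to extensions of $\bar t$, so it suffices to find one such point over $[\bar t]$. Start with $\bar\xi\in Y$ over $\bar t^\frown\epsilon^\frown\epsilon\cdots$. For each $j\notin\{0,j^*\}$ in turn, choose $l$ above the length of $\bar t$ and all earlier changes. Some points of $C_j$ have images agreeing with $\pi\xi_j$ below $l$. By minimality, there is therefore $d\in D$ disjoint from $l$ with $d+\xi_j\in C_j$. Add $d$ to coordinates $j$ and $0$. Finally, if $j^*\neq0$, treat $j=0$ in the same way, adding $d$ to coordinates $0$ and $j^*$. All these moves stay in $Y$.

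\smallskip
(b) \emph{Fix $j$ and put $\phi(\bar\xi)=(\pi\bar\xi,\xi_j)$. For every nonempty clopen $O\subset Y$ there are a basic open set $[\bar t]$ and a clopen set $C\subset X$ such that $\phi Y\cap([\bar t]\times C)$ is contained in $\phi O$ and projects onto $[\bar t]$.}

Factor maps between minimal flows are semi-open, since finitely many translates of any nonempty open set cover the flow. Apply this to $Y\to\phi Y$ and then to $\phi Y\to R^\gw$.

\smallskip
Now interpret $X,K,X_0,X_1,Y$ in $W$. Closed subsets of Stone spaces are coded by ideals, and their images by preimages of ideals, so the inclusions in (a) and (b) remain true. Let $x$ be Cohen-generic over $M$. The map $A\mapsto A_x=\{k\colon x\in A_k\}$ is a homomorphism from the sequences of regular open sets in $M$ onto $\power(\gw)\cap M[x]$. If $A_x$ is finite, then a neighborhood of $x$ misses all but finitely many $A_k$. Hence every $\xi\in X$ over $x$ defines an ultrafilter $u(\xi)=\{A_x\colon[A]\in\xi\}$ on $\A^{M[x]}$ extending $U$. The map $u$ is continuous and injective on the fiber over $x$, and $u(d+\xi)=u(\xi)$ for $d\in D$. Put
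\[\mathcal U_\delta(x)=\{u(\xi)\colon\xi\in X_\delta,\ \pi\xi=x\}.\]

These sets are unaffected by finite changes of $x$, so we may assume that $\bar x\in R^\gw$. Let $Z$ be the image of the fiber of $Y$ over $\bar x$. If $\bigcap_jA^j_{x_j}$ is finite, then a neighborhood of $\bar x$ in $R^\gw$ misses $\prod_jA^j_k$ for all but finitely many $k$. As $Y\subset K$, this gives (1).

A Cohen-generic point of a closed set coded in $M'$ lies in its interior. So (a) shows that the projections in (2) have dense range, and by compactness they are onto. For (3), let a clopen set $O\subset Y$ meet the fiber over $\bar x$. Then $\bar x$ is interior to $\pi O$. The sets $[\bar t]$ which (b) provides for clopen subsets of $O$ are dense in this interior, so one of them contains $\bar x$. By (2), the corresponding set $C$ witnesses that the projection of the fiber of $O$ has nonempty interior.
\end{proof}

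\section{A preservation theorem}
\label{preservation}

The following notion of balance allows a condition to be prepared for each vertex of a generic hyperedge before the amalgamation takes place.

\begin{definition}
A poset $P$ is \emph{$R$-balanced} if for every $p\in P$ there is a real such that the following holds for every small model $M$ of CH containing it. There are a poset $Q\in M$ of size less than $\kappa$ and a function $O$ definable over $M$. To every pair $(x,H)$ generic over $M$ for $2^{<\gw}\times Q$, the function assigns a nonempty open set $O(x,H)$ of conditions below $p$. Moreover, densely many $(t,q)\in2^{<\gw}\times Q$ satisfy:
\begin{itemize}
\item[$(*)$] if the models $M_j=M[x_j][H_j\times H'_j]$ form an $R$-system over $M$ with stem $t$, $q\in H_j\subset Q$, and $p_j\in O(x_j,H_j)$ is definable over $M_j$, then the conditions $p_j$ have a common lower bound.
\end{itemize}
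The poset is \emph{fully $R$-balanced} if $Q$ can be taken trivial, with $(*)$ true for all $t$.
\end{definition}

\noindent The product of an $R$-balanced poset and a fully $R$-balanced poset is clearly $R$-balanced.

\begin{theorem}
\label{preserve}
A $\sigma$-closed $R^\Gamma_m$-balanced poset forces that $\Gamma_m$ is not countably chromatic. The same holds for $R^\Theta_m$ and $\Theta_m$.
\end{theorem}

\begin{proof}
Let $p\Vdash\tau\colon\power(\gw)\to\gw$. Take $M,Q,O$ as in the definition, with $P,p,\tau$ definable over $M$. For a generic pair $(x,H)$, some condition in $O(x,H)$ forces $\tau(x)=c$ for some $c\in\gw$. This condition is definable over an extension $M[x][H][H']$ by some $\mathrm{Coll}(\gw,\lambda)$. Choose a condition $(t,q,q')$ in the product of the three posets which forces over $M$ that such a condition exists in the Solovay model, with this value of $c$. We may assume that $(t,q)$ satisfies $(*)$.

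Take an $R$-system with stem $t$, with $q\in H_j$ and $q'\in H'_j$. It provides conditions $p_j\in O(x_j,H_j)$ definable over $M_j$ which force $\tau(x_j)=c$. Their common lower bound forces $\{x_j\colon j<m\}$ to be a monochromatic hyperedge.
\end{proof}

\section{Coloring posets}
\label{posets}

\begin{theorem}
\label{gammaposet}
Let $N\subset\{3,4,\dots\}$ be closed under multiplication. There is a $\sigma$-closed poset $P_N$ which adds a countable coloring of $\Gamma_k$ for every $k\notin N$. It is $R^\Gamma_m$-balanced for all $m\in N$ and $R^\Theta_m$-balanced for all $m\geq3$.
\end{theorem}

\begin{theorem}
\label{thetaposet}
Let $n\geq2$. There is a $\sigma$-closed poset $P^n$ which adds a countable coloring of $\Theta_n$. It is fully $R^\Gamma_m$-balanced and fully $R^\Theta_m$-balanced for all $m>n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
First argue in ZF. The inclusion $N\subset N'$ follows from $\Gamma_m\subset\Theta_m$. If a color class of a $\Theta_{m+1}$-coloring contains a $\Theta_m$-hyperedge, then it has no other element. Splitting such classes into singletons in lexicographic order gives a $\Theta_m$-coloring, so $N'$ is closed upwards.

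Now let $k\in N$ and let $c$ be a countable coloring of $\Gamma_{km}$. Finite sets can always be given private colors. Therefore every infinite $x\subset\gw$ is partitioned modulo finite into $k$ infinite sets of the same $c$-color. Assign to $x$ the least color for which this happens, and give finite sets private colors. This is a $\Gamma_m$-coloring, so $m\notin N$.

Conversely, let $N,N'$ have the three properties. If $N'$ is empty, force with $\A$ to add an ultrafilter. Otherwise $N'=\{m\colon m>n\}$ for some $n\geq2$. Force with $P_N\times P^n$. This colors $\Theta_n$ and every $\Gamma_k$ with $k\notin N$. By Theorem~\ref{preserve}, it does not color $\Gamma_m$ for $m\in N$ or $\Theta_m$ for $m>n$.
\end{proof}

\noindent Theorem~\ref{first} is the case $N=N'=\{m\colon m>n\}$ of this proof. For the remaining parts of the corollary, take $N'=\{3,4,\dots\}$ and let $N$ be the set of powers of $m$ or the empty set.

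\subsection{Construction for partitions}

View $\A$ as a subset of the vector space $\Q^\gw$ modulo finitely supported sequences. For a subalgebra $A\subset\A$ we have $\spn(A)\cap\A=A$. A \emph{weighting} on $A$ is a set $S\subset A\times\Q$ containing $(0,0)$ and closed under \emph{disjoint sums}: if $(a,r),(b,s)\in S$ and $a\wedge b=0$, then $(a+b,r+s)\in S$.

\begin{definition}
\label{pn}
A condition $p\in P_N$ consists of a countable subalgebra $A_p\subset\A$ and weightings $S^p_c$ on it, for $c\in\gw$. We require that $(1,r)\in S^p_c$ implies $r=1$, and that for every nonzero $a\in A_p$ the set
\[T_p(a)=\{c\colon\exists w\in N\cup\{1\}\ (a,1/w)\in S^p_c\}\]
is infinite. Put $q\leq p$ if $A_p\subset A_q$ and
\begin{enumerate}
\item $S^q_c\cap(A_p\times\Q)=S^p_c$ for all $c$;
\item each coset of $\spn(A_p)$, other than $\spn(A_p)$ itself, meets $\dom(S^q_c)$ only for a set of $c$ of asymptotic density zero.
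\end{enumerate}
\end{definition}

\noindent The algebra $\{0,1\}$ with all weightings equal to $\{(0,0),(1,1)\}$ is a condition. If $r\leq q\leq p$, then a nontrivial coset of $\spn(A_p)$ lies either in $\spn(A_q)$ or in a nontrivial coset of it. This gives transitivity. The union of a descending sequence $\langle p_k\rangle$ is a lower bound, since a coset of $\spn(A_{p_k})$ which meets the union of the algebras lies in some $\spn(A_{p_l})$.

\begin{proposition}
\label{complete}
Let $p_j$ be finitely many conditions, and let $S_c$ be the closure of $\bigcup_jS^{p_j}_c$ under disjoint sums. Suppose that $\langle S_c\rangle$ satisfies (1) and (2) of Definition~\ref{pn} with respect to every $p_j$. Then every countable subalgebra $A\supset\bigcup_jA_{p_j}$ is the algebra of a common lower bound.
\end{proposition}

\begin{proof}
For $a\in A\setminus\bigcup_jA_{p_j}$, let $B_a$ be the set of $c$ such that $\dom(S_c)$ meets $-a+\spn(A_{p_j})$ for some $j$. It has density zero. Choose pairwise disjoint infinite sets $T_a\subset\gw\setminus B_a$ whose union has density zero. For $c\in T_a$, add $(a,1)$ to $S_c$ and close under disjoint sums. The first coordinate of a new pair is $a+b$ with $b\in\dom(S_c)$, so it belongs to no $A_{p_j}$. The result is a condition below all $p_j$.
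\end{proof}

\begin{corollary}
$P_N$ adds a countable coloring of $\Gamma_k$ for every $k\geq2$ outside $N$.
\end{corollary}

\begin{proof}
By the proposition, the generic algebras exhaust $\A$. Color an infinite set with class $a$ by the first pair $(c,w)$, $w\in N\cup\{1\}$, such that $(a,1/w)$ is in the $c$-th generic weighting. Give finite sets private colors. A monochromatic $\Gamma_k$-hyperedge puts $(1,k/w)$ into this weighting, so $k=w$.
\end{proof}

\subsection{Construction for $\Theta_n$}

Fix $n\geq2$. The poset $P^n$ builds a Boolean algebra on which the analog of $\Theta_n$ is countably chromatic, together with a homomorphism of $\A$ into it.

Write $\Omega=2^\gw$. A \emph{category isomorphism} is a bijection of Polish spaces preserving meager sets in both directions. A \emph{joint} on a finite set $e$ is a system of Borel category isomorphisms $\theta_v=(\theta'_v,\theta''_v)\colon\Omega\to\Omega^2$, for $v\in e$, such that $\bigcap_{v\in e'}(\theta'_v)^{-1}O_v$ is nonmeager whenever $e'\subsetneq e$ and the sets $O_v$ are nonempty and open.

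A \emph{forest} is a hypergraph whose incidence graph is acyclic and whose edges are finite sets of size greater than $n$. A set of vertices is \emph{convex} if it contains, as subsets, all edges on paths between its elements. It is then regarded as a forest with the edges it contains. A \emph{solution} assigns a \emph{bit} $0$ or $1$ to each vertex, so that every edge has exactly one vertex with bit $1$. A solution on a convex set extends to the whole forest, by working outwards one edge at a time.

\begin{proposition}
\label{bits}
Suppose that solutions are given on pairwise disjoint finite connected convex sets, at most $n$ in each component of a forest. If no edge contains vertices with bit $1$ from two of the sets, then the solutions have a common extension to the forest. In particular, any $n$ vertices can simultaneously have bit $0$.
\end{proposition}

\begin{proof}
In a given component, let $T$ be the least subtree of the incidence graph containing the sets. Give bit $0$ to the unassigned vertices in $T$. An edge in $T$ which is contained in none of the sets has at most $n$ vertices in $T$, and at most one of them has bit $1$. It also has a vertex outside $T$, so the assignment can be completed on it. These completions concern disjoint sets of vertices, and they yield a solution on a convex set.
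\end{proof}

\begin{definition}
A \emph{network} is a countable forest $J$ whose vertices are reals, with the following data.
\begin{enumerate}
\item Each vertex has a \emph{rank} in $\gw_1$, a \emph{base}, which is a set of vertices of smaller rank, and an injection of its base into $\gw$. Rank and base are constant on components, so they are also defined for edges and components.
\item Each edge $e$ has a function which computes a joint on $e$. Its arguments are a solution on $e$, bits for the vertices in the base, and elements of $\Omega$ for the vertices and edges in the base.
\end{enumerate}
A network $J$ is a \emph{subnetwork} of $J'$ if it is a convex subset with the same data. A \emph{configuration} is a pair $\z=(b,z)$, where $b$ is a solution and $z$ assigns a \emph{state} in $\Omega$ to each vertex and edge. We require that $z(v)=\theta'_v(z(e))$ whenever $v\in e$, where $\theta$ is the joint on $e$ computed from $\z$.
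\end{definition}

Choose a root vertex in each component. The \emph{top} of an edge, or of a connected convex set, is its vertex nearest to the root. The \emph{seeds} of a configuration are its solution, the states of the roots, and for each edge $e$ with top $v$ the point $\theta''_v(z(e))$. By recursion on rank and on distance from the root, every choice of seeds comes from exactly one configuration. So the set $\conf(J)$ of configurations is identified with a product $\prod_C\Sigma_C$ of compact metrizable spaces, where $\Sigma_C$ is the space of seeds on the component $C$. Let $\B_J$ be the algebra of subsets of $\conf(J)$ modulo meager sets. It is complete.

A \emph{cylinder} is a set of configurations given by prescribing finitely many bits and finite initial segments of finitely many states.

\begin{proposition}
\label{seeds}
\begin{enumerate}
\item The meager ideal on $\conf(J)$ does not depend on the roots.
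\item If $J$ is a subnetwork of $J'$, restriction of configurations induces an embedding $\B_J\subset\B_{J'}$.
\item Every subset of $\conf(J)$ is almost equal to a union of cylinders. Suppose that the set depends only on finitely many bits, the state of one vertex or edge $a$, and the part of the configuration of rank below that of $a$. Then the cylinders can be chosen to mention only these data.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), well-order the components so that rank is nondecreasing. A change of roots induces a bijection $\Phi$ of two products whose $C$-th coordinate depends only on the coordinates up to $C$. When the earlier coordinates are fixed, it is a category isomorphism in the $C$-th one. Indeed, moving the root across an edge applies $\theta_{v'}\theta_v^{-1}$ to two seeds.

We show by induction that the restriction $\Phi_\alpha$ to the first $\alpha$ coordinates is a category isomorphism. The successor step is the Kuratowski--Ulam theorem. For limit $\alpha$, let $O$ be basic open in the domain and let $D$ be dense open in the range. The set $O$ has bounded support, so $\Phi_\alpha O$ is comeager in a basic open set $O'$. Choose a basic open $O''\subset O'\cap D$. The induction hypothesis, at an ordinal bounding all these supports, shows that $O\cap\Phi_\alpha^{-1}O''$ is nonmeager. So $\Phi_\alpha^{-1}D$ is comeager. The other direction is symmetric.

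For (2), choose the roots in $J$ whenever possible. On seeds, restriction is then the product of a coordinate projection and the restriction of solutions. Both are continuous open surjections, the latter because solutions on convex sets extend.

Prove the second part of (3) by induction on the rank of $a$. Put the root at $a$ or in $a$. By the Kuratowski--Ulam theorem, the seeds of lower rank, the remaining bits and $z(a)$ can be used as independent coordinates. So the set is almost equal to a union of finite intersections of open conditions on the given bits, on $z(a)$, and on single seeds of lower rank. The induction hypothesis covers conditions on single seeds. The first part follows in the same way from the Baire property.
\end{proof}

\begin{definition}
A condition in $P^n$ is a triple $(J,A,h)$, where $J$ is a network, $A\subset\A$ is a countable subalgebra, and $h\colon A\to\B_J$ is a homomorphism. Put $(J',A',h')\leq(J,A,h)$ if $J$ is a subnetwork of $J'$ and $h\subset h'$.
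\end{definition}

\noindent Unions of descending sequences show that $P^n$ is $\sigma$-closed. As in Sikorski's extension theorem, $h$ extends to a new element $a$ with the value $\bigvee\{h(a')\colon a'\in A,\ a'\leq a\}$. Thus $h$ extends canonically along any well-ordered countable subset of $\A$, and the generic homomorphism is total.

\subsection{The coloring argument}
\label{coloring}

We will attach a finite record to every element of $\B_J$ so that $n$ elements with the same record cannot have both meet $0$ and join $1$. The argument rests on a finite Ramsey statement.

\begin{proposition}
\label{ramsey}
There are a finite set $\Lambda$, a set of maps $\ell\colon n\to\Lambda$ called \emph{lines}, and for each equivalence relation $E$ on $n$ an equivalence relation $\sim_E$ on $\Lambda$, with the following properties.
\begin{enumerate}
\item Every $2$-coloring of $\Lambda$ is constant on the range of some line.
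\item If $\ell$ is a line and $i\mathrel Ej$, then $\ell(i)\sim_E\ell(j)$.
\item Let $r\geq1$. For $s\leq r$ let $I_s$ be an $E_s$-class and $\beta_s$ a $\sim_{E_s}$-class, with the sets $I_s$ pairwise disjoint. Suppose that for each $s<r$ some line maps $I_s$ into $\beta_s$ and $I_{s+1}$ into $\beta_{s+1}$. Then $\beta_0\cap\beta_r=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
A surjection $f$ of finite linear orders is \emph{rigid} if $a\mapsto\min f^{-1}(a)$ is increasing. We use the Graham--Rothschild theorem \cite{gr} in the following form. For finite linear orders $A,B$ with $|A|\leq|B|$ there is a finite linear order $L$ such that, for every $2$-coloring of the rigid surjections $L\to A$, there is a rigid surjection $f\colon L\to B$ whose compositions with all rigid surjections $B\to A$ have the same color.

A \emph{token} is a pair $(\mathbf p,s)$, where $\mathbf p=\langle E_0,I_0,\dots,E_r,I_r\rangle$ is as in (3) and $s\leq r$. Its \emph{relation} is $E_s$ and its \emph{weight} is $n-s>0$. Let $A$ be the set of all sets of tokens, ordered so that total weight is nondecreasing. Let $B$ consist of the tuples $b\in A^n$ such that for every token $(\mathbf p,s)$:
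\begin{itemize}
\item the set $\{j\colon(\mathbf p,s)\in b_j\}$ is $E_s$-invariant;
\item if $s<r$ and this set contains $I_s$, then $(\mathbf p,s+1)\in b_j$ for all $j\in I_{s+1}$.
\end{itemize}

Given $a\in A$ and $i<n$, define $b\in B$ by putting $(\mathbf p,s)$ into $b_j$ in two cases. The first is that $(\mathbf p,s)\in a$ and $j\mathrel{E_s}i$. The second is that $j\in I_s$ and, for some $s'<s$, $i\in I_{s'}$ and $(\mathbf p,s')\in a$. Then $b_i=a$. For each $\mathbf p$, the set $b_j$ has at most one token $(\mathbf p,s)$ outside $a$. If it has one, then it lacks the heavier token $(\mathbf p,s')\in a$. So either $b_j=a$ or $b_j$ has smaller weight, and $\max_jb_j=a$. Consequently, if $B$ is ordered so that $\max_jb_j$ is nondecreasing, all $n$ projections $B\to A$ are rigid surjections.

Take $L$ from the theorem and let $\Lambda$ be the set of rigid surjections $L\to A$. A line is the tuple of the $n$ projections of a rigid surjection $L\to B$. Put $\alpha\sim_E\alpha'$ if for every $k\in L$ the sets $\alpha(k),\alpha'(k)$ contain the same tokens with relation $E$. Items (1) and (2) are immediate. For (3), let $\alpha\in\beta_0$ and find $k$ with $\alpha(k)=\{(\mathbf p,0)\}$. By induction on $s$, $(\mathbf p,s)\in\alpha'(k)$ for all $\alpha'\in\beta_s$. So $\alpha\notin\beta_r$.
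\end{proof}

\noindent The next definition describes how $n$ copies of a convex set can overlap and touch in a larger network.

\begin{definition}
A \emph{scheme} on a convex set $F\subset J$ consists of the following.
\begin{enumerate}
\item An equivalence relation $E_C$ on $n$ for each component $C$ of $F$, such that $E_C\subset E_{C'}$ whenever $C'$ meets the base of $C$. A \emph{cluster} is a pair $(C,I)$ with $I$ an $E_C$-class. Its \emph{ports} are the triples $(C,I,v)$ for $v\in C$.
\item A set of unordered pairs of ports, called \emph{contacts}. A \emph{path} is a sequence of at least two clusters, consecutive ones joined by specified contacts, which enters and leaves each intermediate cluster by different ports. Each cluster must take part in fewer than $n$ contacts, and the classes $I$ along any path must be pairwise disjoint.
\item A \emph{marking}: a set of ports, at most one from each cluster, meeting every contact.
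\end{enumerate}
A tuple $\langle\z_i\colon i<n\rangle$ of configurations \emph{obeys} the scheme if $\z_i,\z_j$ agree on $C$ whenever $i\mathrel{E_C}j$, and every contact has a port $(C,I,v)$ such that $v$ has bit $0$ in $\z_i$ for $i\in I$.
\end{definition}

\noindent Schemes restrict to convex subsets. A coherent sequence of schemes on an increasing sequence of convex sets defines a scheme on their union.

\begin{proposition}
\label{obey}
Let a scheme on $J$, a comeager set $G\subset\conf(J)$ and a set $y\subset\conf(J)$ be given. Some tuple of elements of $G$ obeys the scheme and lies entirely inside or entirely outside $y$.
\end{proposition}

\begin{proof}
A \emph{lifted cluster} is a triple $(C,I,\beta)$, where $(C,I)$ is a cluster and $\beta$ is a $\sim_{E_C}$-class. It \emph{belongs} to each $\alpha\in\beta$. Its ports are the tuples $(C,I,\beta,v)$. Ports $(C,I,\beta,v)$ and $(C',I',\beta',v')$ form a contact if the underlying ports do and some line maps $I$ into $\beta$ and $I'$ into $\beta'$. The marking lifts to this system. By Proposition~\ref{ramsey}(3), no path has both ends belonging to the same $\alpha$.

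Given a marking of the lifted system and a set $Z$ of lifted clusters belonging to one $\alpha$, we can \emph{clear} $Z$ as follows. Remove the marks from $Z$. At every cluster reached by a path from $Z$, mark the port of entry and no other. This port is unique, since two paths entering by different ports combine into a path from $Z$ to $Z$. The result is again a marking. Indeed, suppose that a contact involves an unmarked port of a cluster in $Z$, or of a cluster reached from $Z$. Then the contact starts or prolongs a path from $Z$, so its other port is marked.

For a marking, let $N_{C,\beta}\subset\Sigma_C$ be the set of seeds giving bit $0$ to every $v$ for which some port $(C,I,\beta,v)$ is marked. It is clopen, and it is nonempty by Proposition~\ref{bits}. In a recursion of length $\gw$ we maintain a marking, a finite set $\mathcal F$ of components, and nonempty clopen sets $O_{C,\beta}\subset N_{C,\beta}$ for $C\in\mathcal F$ and all $\beta$. These sets only shrink, and marks over $\mathcal F$ never change. In subscripts, $\alpha$ stands for its $\sim_{E_C}$-class.

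A stage deals with one $\alpha\in\Lambda$, one component $C^*$, and one dense open set $D\subset\prod_C\Sigma_C$. Let $\mathcal F'\supset\mathcal F\cup\{C^*\}$ be finite and contain all components joined by a path to $\mathcal F$. This is possible because paths have bounded length and each cluster has finitely many contacts. Choose a nonempty clopen box $\prod_CO'_C\subset D$, supported on a finite set $\mathcal F''\supset\mathcal F'$, with $O'_C\subset O_{C,\alpha}$ on $\mathcal F$ and $O'_C\subset N_{C,\alpha}$ on $\mathcal F'\setminus\mathcal F$.

Clear the set of lifted clusters over $\mathcal F''\setminus\mathcal F'$ which belong to $\alpha$. This changes no mark over $\mathcal F$, and no mark on any other cluster belonging to $\alpha$. So we may replace $\mathcal F$ by $\mathcal F''$, put $O_{C,\alpha}=O'_C$, and put $O_{C,\beta}=N_{C,\beta}$ for the other new pairs.

Arrange the stages so that all components appear, and every $\alpha$ is paired with every member of a countable family of dense open sets whose intersection is contained in $G$. For each $C,\beta$ choose a point in the intersection of the sets $O_{C,\beta}$. Let $\z_\alpha\in G$ be the configuration whose seeds are the points chosen for the classes of $\alpha$.

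By Proposition~\ref{ramsey}(1), for some line $\ell$ the configurations $\z_{\ell(i)}$ are all inside or all outside $y$. If $i\mathrel{E_C}j$, then $\z_{\ell(i)}$ and $\z_{\ell(j)}$ have the same seeds on $C$. By induction on rank they agree on the base of $C$, and so they agree on $C$. Finally, every contact lifts along $\ell$, and one port of the lift is eventually marked forever. The bit at that port is $0$.
\end{proof}

We now extract finite information. For an edge $e$, a vertex $v\in e$, a configuration $\z$ and $l\in\gw$, let $\ext(e,v,\z,l)$ be the set of configurations $\z'$ with the following property. With the joint on $e$ computed from $\z'$, for nonmeagerly many $\zeta$ the state $\theta_v^{-1}(z'(v),\zeta)$ of $e$ and the resulting states of its vertices agree up to $l$ with those in $\z$. There are only countably many such sets. The Kuratowski--Ulam theorem, with the root at $v$, shows that almost every $\z$ belongs to $\ext(e,v,\z,l)$.

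\begin{definition}
\label{certificate}
A \emph{certificate} for $y\subset\conf(J)$ consists of a \emph{side}, which is $y$ or its complement, configurations $\z_i$ for $i<n$, a finite convex set $F$, and numbers $l^C_0\geq\dots\geq l^C_{n|C|}=l^C$ for each component $C$ of $F$. For each $i$, the following must hold for almost every $\z'$ with the same bits as $\z_i$ on $F$.
\begin{enumerate}
\item If the states of $\z'$ agree with those of $\z_i$ up to $l^C$ on each component $C$ of $F$, then $\z'$ belongs to the side.
\item Let $v\in e\subset C$ and $k<n|C|$. Suppose that the states agree up to $l^{C'}$ on each component $C'$ of $F$ of rank below that of $C$, and up to $l^C_k$ at $v$. Then $\z'\in\ext(e,v,\z_i,l^C_{k+1})$.
\end{enumerate}
The certificate \emph{serves} a scheme on a convex superset of $F$ if its tuple obeys the restriction of the scheme to $F$.
\end{definition}

\begin{proposition}
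\label{finite}
For every $y\subset\conf(J)$ there is a finite convex set $F^*$ such that each scheme on $F^*$ is served by a certificate for $y$.
\end{proposition}

\begin{proof}
By Proposition~\ref{seeds}(3), almost every $\z$ has two properties. First, it lies in a cylinder almost contained in its own side of $y$. Second, for all $e,v,l$, it lies in a cylinder almost contained in $\ext(e,v,\z,l)$ which mentions only the bits on $e$, the state of $v$, and data of lower rank.

Any $n$ such configurations on the same side extend to a certificate. Start with cylinders witnessing (1). Take an untreated component of maximal rank among those mentioned so far, and let $C$ be the convex hull of its mentioned part. Choose $l^C$ above all lengths requested there. Then choose $l^C_{n|C|-1},\dots,l^C_0$ in this order, using cylinders witnessing (2). This creates finitely many new requests, all of lower rank. By K\"onig's lemma, the process terminates.

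By Proposition~\ref{obey}, every scheme on $J$ is therefore served by a certificate. Exhaust $J$ by an increasing sequence of finite convex sets, each of which carries finitely many schemes. If each carried an unserved scheme, K\"onig's lemma would produce an unserved scheme on $J$.
\end{proof}

A \emph{record} of $y$ is obtained by enumerating such a set $F^*$ and listing the following, with vertices replaced by their numbers:
\begin{itemize}
\item the edges of $F^*$, and pairwise disjoint basic open neighborhoods of its vertices;
\item the pairs $v,w\in F^*$ with $w$ in the base of $v$, each with the value at $w$ of the injection attached to $v$;
\item for each scheme on $F^*$, the finite part of a certificate serving it: whether its side is $y$, the set $F$, the numbers $l^C_k$, and for each $i$ and $C$ the bits of $\z_i$ on $C$ and its states on $C$ up to $l^C_0$.
\end{itemize}
Records are coded by natural numbers.

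\begin{proposition}
\label{records}
Let $J_i$ for $i<n$ be subnetworks of $J$, and let $y_i\in\B_{J_i}$ have a common record. Then $\bigwedge_iy_i\neq0$ or $\bigwedge_i\lnot y_i\neq0$ in $\B_J$.
\end{proposition}

\begin{proof}
The enumerations give isomorphisms $\iota_i$ of one finite forest $F^*$ onto convex subsets of $J$. Because of the neighborhoods, $\iota_iv=\iota_jw$ implies $v=w$. For a component $C$ of $F^*$, let $E_C$ be the equivalence relation generated by the pairs $i,j$ with $\iota_iC\cap\iota_jC\neq\emptyset$. If $\iota_iv=\iota_jv$ and $w$ is in the base of $v$, then $\iota_iw=\iota_jw$, because the injection values are recorded. So the first requirement on a scheme holds.

Identify the cluster $(C,I)$ with the connected convex set $\bigcup_{i\in I}\iota_iC$, and its ports with the vertices of this set. Distinct clusters are disjoint. Distinct clusters in one component of $J$ have disjoint classes $I$, since each $\iota_iF^*$ is convex. Declare ports of distinct clusters to form a contact if they lie on a common edge. By acyclicity, two clusters have at most one contact, and a path never returns to a cluster. Choose roots and mark the top of each cluster. In each contact, at least one vertex is not the top of the connecting edge, and that vertex is the top of its cluster. We have defined a scheme on $F^*$.

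Take the recorded certificate for this scheme, with support $F$. For each $i$, prescribe on $\iota_iF$ the recorded bits and initial segments of states of the $i$-th configuration. These prescriptions agree on overlaps. By Definition~\ref{certificate}(1), it suffices to show that nonmeagerly many configurations follow all of them up to the lengths $l^C$.

Join two sets $\iota_iC,\iota_jC$, with $C$ a component of $F$, if they overlap, and call the resulting maximal unions \emph{pieces}. There are at most $n$ pieces in each component of $J$. No edge contains vertices with prescribed bit $1$ from two pieces. For pieces in distinct clusters, this holds because the certificate serves the scheme. For pieces in one cluster, the edge is a copy of an edge of $F^*$, and both bits come from the same solution. By Proposition~\ref{bits}, the prescribed bits define a nonempty open set of seeds.

Choose the roots in pieces whenever possible. In a piece arising from $C$, we demand agreement up to $l^C_k$ at the vertices $k$ edges away from its top. Treat the relevant components of $J$ in order of rank. In each, first impose the demand on the state of the root. Then go outwards through the edges of the least subtree of the incidence graph containing the pieces. When an edge $e$ with top $v$ is reached, the demands imposed so far define a nonmeager set which does not depend on the seed of $e$. There are two cases.

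Suppose that $e$ lies in a piece, so that $e\subset\iota_iC$ for some $i$, and let $v$ be $k$ edges away from the top of the piece. Apply Definition~\ref{certificate}(2) to the certificate of $y_i$. For almost every configuration in our set, nonmeagerly many seeds for $e$ give agreement up to $l^C_{k+1}$ at $e$ and its vertices.

Suppose that $e$ lies in no piece. New demands then concern only the tops of pieces among the vertices of $e\setminus\{v\}$. Together with $v$, these are at most $n<|e|$ vertices. By the definition of a joint and the Kuratowski--Ulam theorem, for almost every state of $v$ there are nonmeagerly many seeds for $e$ meeting these demands. This holds for each joint, so by Proposition~\ref{seeds}(1) it holds for almost every configuration.

In both cases the Kuratowski--Ulam theorem shows that the set remains nonmeager after the new demands are imposed. After finitely many steps all demands are met.
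\end{proof}

\begin{corollary}
$P^n$ adds a countable coloring of $\Theta_n$.
\end{corollary}

\begin{proof}
Let $h$ be the generic homomorphism. Color $x$ by the least code of a record of $h(x)$ in any network from the generic filter. The images of the members of a $\Theta_n$-hyperedge have meet $0$ and join $1$. By Proposition~\ref{records}, the hyperedge is not monochromatic.
\end{proof}

\subsection{The balance proofs}

The following two propositions complete the proofs of Theorems~\ref{gammaposet} and~\ref{thetaposet}.

\begin{proposition}
$P_N$ is $R$-balanced if $R=R^\Gamma_m$ with $m\in N$, or $R=R^\Theta_m$ with $m\geq3$.
\end{proposition}

\begin{proof}
Let $M$ be a small model of CH in which the given condition $p$ is countable. Using Proposition~\ref{complete}, build in $M$ a descending $\gw_1^M$-sequence below $p$ whose algebras exhaust $\A^M$. In $W$, its union is a condition $\bar p\leq p$. Let $Q\in M$ consist of the finite sequences of pairs $(c_k,\dot a_k)$, ordered by end extension, where $c_k\in\gw$, $c_{k+1}>2c_k$, and $\dot a_k$ is a nice Cohen name for a subset of $\gw$.

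Let $(x,H)$ be generic. Call $a\in\A^{M[x]}$ \emph{affine} if it is represented by $Lx+v$, for a row-finite matrix $L\in M$ and a sequence $v\in M$. If $R=R^\Gamma_m$, call $a$ \emph{special} if it is represented by $f^{-1}x$, for a finite-to-one function $f\in M$ from an infinite set $u\subset\gw$ to $\gw$. In this case the class of $u$ is the least element of $\A^M$ above $a$. If $R=R^\Theta_m$, nothing is special.

Define a condition $p(x,H)$ with algebra $\A^{M[x]}$. For each pair $(c,\dot a)$ on the generic sequence such that $c\in x$ and $a=\dot a/x\notin\A^M$, enlarge $S^{\bar p}_c$ as follows and close it under disjoint sums.
\begin{itemize}
\item If $a$ is not special, add $(a,1)$.
\item If $a$ is special and $c\in T_{\bar p}(u)$, with least witness $w$, add $(a,\frac1{mw})$ and $(u-a,\frac{m-1}{mw})$.
\end{itemize}
No new pair with first coordinate in $\A^M$ arises, since the two pairs in the second item add up to $(u,1/w)$. Only a density zero set of weightings is changed. The set $x$ meets every $T_{\bar p}(u)$ in an infinite set, and $mw\in N$ in the second item. So, by genericity of $H$, all the sets $T_{p(x,H)}(a)$ are infinite. Thus $p(x,H)$ is a condition below $\bar p$. Let $O(x,H)$ be the set of conditions below it.

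\smallskip
\noindent\textbf{The dense set.} If $R=R^\Theta_m$, every $(t,q)$ will work. Let $R=R^\Gamma_m$ and let $(t,q)$ be given. Extend $t$ so that for each name $\dot a$ in $q$, one of the following holds of the values $\dot a/x_j$, for all $R$-generic tuples whose stem extends $t$:
\begin{enumerate}
\item[(i)] none is affine;
\item[(ii)] all belong to $\A^M$;
\item[(iii)] all are special, with the same $f$;
\item[(iv)] none is special, and any two have nonzero meet.
\end{enumerate}
To do so, first let $t$ decide whether $\dot a$ is affine, special, or in $M$, along with the witnesses. The only case requiring attention is that $t$ forces $\dot a=Lx+v$ to be neither special nor in $M$. Each entry of $Lx+v$ takes only the values $0,1$ on $[t]$, so there it equals $0$, $1$, $x(l)$ or $1-x(l)$ for some $l\geq|t|$. If an extension of $t$ makes infinitely many entries equal to $1$, pass to it and get (iv). Otherwise, each $l$ occurs in finitely many entries, and infinitely many entries must have the form $1-x(l)$. Given two indices, a third set $x_j$ contains infinitely many of these numbers $l$. Again (iv) holds.

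Finally, append to $q$ a pair whose number exceeds $|t|$. The sets $x_j$ of a tuple with stem $t$ are pairwise disjoint above $|t|$. Therefore, if the $c$-th weighting is changed in two of the conditions $p(x_j,H_j)$, then $c<|t|$, $c$ belongs to all $x_j$, and $c$ is paired in all $H_j$ with one name satisfying one of (i)--(iv).

\smallskip
\noindent\textbf{The amalgamation.} Let $p_j$ be as in $(*)$, with algebras $A_j\subset\A^{M_j}$. We verify the hypothesis of Proposition~\ref{complete} with respect to a fixed $p_i$. Each element of $S_c$ is a disjoint sum of pairs $(a_j,r_j)\in S^{p_j}_c$, one for each $j$.

For (1), suppose that $\sum_ja_j\in A_i$, so $\sum_{j\neq i}a_j\in A_i$. If all $a_j$ with $j\neq i$ are in $\A^M$, their pairs are in $S^{\bar p}_c$ and we are done. Otherwise, by Proposition~\ref{linear}, $R=R^\Gamma_m$ and all these $a_j$ are affine and outside $\A^M$. So their pairs come from the conditions $p(x_j,H_j)$, and $c$ is paired with a common name $\dot a$ as above. Cases (i) and (ii) are impossible, and (iv) contradicts disjointness.

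In case (iii), the classes $y_j$ of $f^{-1}x_j$ are nonzero and partition $u$. For $j\neq i$, the element $a_j$ is the disjoint sum of $y_j$ or $u-y_j$ with an element of $\dom(S^{\bar p}_c)$. For distinct $j,j'$, the element $u-y_j$ meets both $y_{j'}$ and $u-y_{j'}$. So the first alternative holds for every $j\neq i$. The sum of the pairs with $j\neq i$ is thus a disjoint sum of $(u-y_i,\frac{m-1}{mw})$ and elements of $S^{\bar p}_c$. It belongs to $S^{p_i}_c$, which proves (1).

For (2), take a nontrivial coset of $\spn(A_i)$ meeting some $\dom(S_c)$, and fix an element $\sum_ja_j$ of it with $a_j\in A_j$. Let $\sum_ja'_j\in\dom(S_{c'})$ be in the same coset, with $a'_j\in\dom(S^{p_j}_{c'})$. By Proposition~\ref{linear}, $a'_j-a_j\in\spn(\A^{M[x_j]})$ for all $j\neq i$. For some such $j$ we have $a'_j\notin\A^M$. If $a'_j\in\A^{M[x_j]}$, then $c'$ appears on the generic sequence $H_j$. If not, $c'$ is in the density zero set which $p_j\leq p(x_j,H_j)$ provides for the coset of $a_j$. So $c'$ lies in a fixed finite union of sets of density zero.
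\end{proof}

\begin{proposition}
$P^n$ is fully $R$-balanced if $R=R^\Gamma_m$ or $R=R^\Theta_m$ with $m>n$.
\end{proposition}

\begin{proof}
Let $p$ be definable over a small model $M$. Add all unused reals of $M$ as isolated vertices of rank $0$, and extend the homomorphism to $\A^M$ along a well-ordering in $M$. The result is a condition $(J,\A^M,h)\leq p$ definable over $M$.

The underlying forest of $J$ belongs to $M$. Choose its roots in $M$, so that the poset of basic open sets of seeds is in $M$. If the seeds of $g\in\conf(J)$ are generic over $M$, write $M[g]$ for the extension they generate. Let $U_g$ be the set of $a\in\A^M$ such that some basic neighborhood of $g$ is below $h(a)$. This is an ultrafilter on $\A^M$, and it belongs to $M[g]$. Fix in $M$ a name for the parameter which Proposition~\ref{coupling} provides for $U_g$, and write $\mathcal U_\delta(x,g)$ for the resulting sets.

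Let $x$ be Cohen-generic over $M$. Add $x$ to $J$ as an isolated vertex with base $J$, with any injection, and with the least rank above all ranks in $J$. The configurations of the new network are the triples $(g,\delta,\zeta)\in\conf(J)\times2\times\Omega$. For almost all $g$ and both $\delta$, choose a homeomorphism $\Omega\to\mathcal U_\delta(x,g)\times\Omega$, and let $\psi_{g,\delta}$ be its first coordinate. The formula
\[h'(a)=\{(g,\delta,\zeta)\colon a\in\psi_{g,\delta}(\zeta)\}\]
defines a homomorphism on $\A^{M[x]}$ extending $h$. Let $O(x)$ consist of all conditions below some condition obtained in this way.

Take an $R$-system and conditions $p_j=(J_j,A_j,h_j)\in O(x_j)$ definable over $M_j$, with witnessing maps $\psi^j$. By Proposition~\ref{linear}, any two of the networks $J_j$ intersect in $J$. Since $J$ is convex in each, their union is a network in which each $J_j$ is convex. The components of the vertices $x_j$ miss $J$ because of their rank. So they are distinct, and they have the same rank and base. Adding the edge $e=\{x_j\colon j<m\}$ therefore gives a network $J^*$ with all $J_j$ as subnetworks, once we specify the joints on $e$.

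Let $\epsilon\in R^\Gamma_m$ be a solution on $e$, and let $g$ be generic over $M[\bar x]$, as almost every $g$ is. Then $\bar x$ is $R$-generic over $M[g]$. Take $Z$ from Proposition~\ref{coupling}, and let $\tilde Z\subset\Omega^m$ be its preimage under the maps $\psi^j_{g,\epsilon_j}$. Thus $\tilde Z$ is a copy of $Z\times\Omega^m$. Identify $\tilde Z\times\Omega$ with $\Omega$, and let $\phi_j\colon\Omega\to\Omega$ be the projection to the $j$-th coordinate of $\tilde Z$.

The map $\phi_j$ is a semi-open surjection, so it embeds the category algebra of its range as a complete subalgebra of that of its domain. The quotient forcing has a countable dense set, and it is atomless because of the extra factor $\Omega$. So it is forced to be Cohen forcing, and the embedding extends to an isomorphism from the category algebra of $\Omega^2$. Isomorphisms between category algebras of perfect Polish spaces are induced by Borel bijections \cite[Theorem 15.10]{k}. We get a Borel category isomorphism $\theta_{x_j}\colon\Omega\to\Omega^2$ with $\theta'_{x_j}=\phi_j$ almost everywhere.

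By Proposition~\ref{coupling}(2), these maps form a joint. By Proposition~\ref{coupling}(1), for almost every $\zeta$ the ultrafilters $\psi^j_{g,\epsilon_j}(\theta'_{x_j}(\zeta))$ are compatible. Use uniformization to choose such a joint for all $\epsilon$ and almost all $g$, and use one fixed joint for the remaining arguments. This defines $J^*$.

Suppose that $a_j\in A_j$ and $\bigwedge_ja_j=0$. By Proposition~\ref{hull}, there are $a'_j\geq a_j$ in $\A^{M[x_j]}$ with $\bigwedge_ja'_j=0$. In almost every configuration of $J^*$, the ultrafilters read from the vertices $x_j$ are compatible. Hence $\bigwedge_jh_j(a_j)\leq\bigwedge_jh_j(a'_j)=0$ in $\B_{J^*}$. This is Sikorski's criterion for the homomorphisms $h_j$ to have a common extension to the algebra generated by $\bigcup_jA_j$. That extension, together with $J^*$, is a common lower bound of the conditions $p_j$.
\end{proof}

\end{document}
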